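\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\mcj}{\mathcal{J}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mbbr}{\mathbb{R}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\al}{\alpha}\newcommand{\lam}{\lambda}\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}\newcommand{\sig}{\sigma}\newcommand{\Sig}{\Sigma}
\newcommand{\D}{\Delta}\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\newcommand{\OO}{\overline{O}}
\newcommand{\su}{\mathsf{u}}\newcommand{\sr}{\mathsf{r}}
\newcommand{\cil}{\xrightarrow{\mathcal{L}}}
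\newcommand{\cip}{\xrightarrow{p}}
\newcommand{\argmax}{\mathop{\rm argmax}}
\newcommand{\diag}{\mathrm{diag}}

\title[Efficient inference for SDE with mixed-effects]{Efficient inference for SDE with mixed-effects without a sampling balance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotic efficiency, bias correction, local asymptotic normality, SDE with mixed effects.}

\begin{document}

\begin{abstract}
We study $N$ independent diffusions with fixed and random effects in both coefficients, each recorded at $n$ time steps over a fixed period. Delattre and Masuda proved the asymptotic normality of a stepwise quasi-likelihood estimator when $N$ lies between two powers of $n$ with exponents in $(0,1)$, and left its efficiency open. We prove that the model is locally asymptotically normal and construct an asymptotically efficient estimator, in both cases for $N,n\to\infty$ with no relation between $N$ and $n$. The stepwise estimator is shown to be efficient when $N/n\to0$, and an example shows that this condition is sharp for it. One closed-form update makes it efficient when $N/n^2\to0$. Our assumptions also admit gamma and Weibull time scales and some unbounded drifts.
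\end{abstract}

\maketitle

\section{Introduction}

Stochastic differential equations (SDE) with mixed effects describe a population of individuals who follow the same dynamics with their own parameter values. They are used in pharmacokinetics, neuroscience, and growth studies; see \cite{Del21} for a survey. The likelihood of discrete observations is a mixture of products of transition densities, and it is explicit only in special cases such as that of \cite{DitDeG05}. The asymptotic theory has therefore been built on approximate likelihoods, notably by Delattre, Genon-Catalot, Lar\'edo, and Samson \cite{DGS13,DGS15,DGL18a,DGL18b}. The approximation errors add up over the individuals, and this theory restricts the number $N$ of individuals in terms of the number $n$ of observations on each.

Delattre and Masuda \cite{DM25} recently treated a model in which the diffusion coefficient contains both a fixed effect $\eta$ and a random time scale with a general parametric law. Their stepwise estimator converges at rate $\sqrt{nN}$ for $\eta$ and at rate $\sqrt N$ for the other parameters. Its asymptotic normality \cite[Theorems 3.2 and 3.6]{DM25} is obtained under the balance condition
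\begin{equation}\label{balance}
n^{\mathsf a'}\lesssim N\lesssim n^{\mathsf a''},\qquad 0<\mathsf a'\le \mathsf a''<1,
\end{equation}
which excludes every design with $N$ comparable to or larger than $n$. Asymptotic efficiency is posed as an open problem in \cite[Remark 3.9]{DM25}.

In this paper we remove \eqref{balance} and solve the efficiency problem for that model.
\begin{itemize}
\item The exact likelihood is locally asymptotically normal (LAN) whenever $N,n\to\infty$ (Theorem \ref{thm:lan}).
\item The stepwise estimator is efficient if $N/n\to0$ (Theorem \ref{thm:step}). It can be asymptotically biased as soon as $N/n$ has a positive limit (Proposition \ref{prop:sharp}), so it has to be modified to go further.
\item Recentring its estimating function gives an efficient estimator \emph{whenever $N,n\to\infty$} (Theorem \ref{thm:main}). This is our main result. The centring term is an expectation under the model and may be computed by simulation.
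\item If $N/n^2\to0$, a single closed-form update is enough (Theorem \ref{thm:closed}).
\end{itemize}
The LAN property and the main result hold under weaker regularity conditions than those of \cite{DM25}. In particular, we need neither negative moments of the time scale nor a lower bound for the individual drift information matrices.

Section \ref{sec:setup} gives the model and the assumptions. Section \ref{sec:main} states the results and relates them to earlier work, and Section \ref{sec:disc} discusses their scope. All proofs are in Appendix \ref{sec:proofs}.

\section{Setup and assumptions}\label{sec:setup}

\subsection{Underlying dynamics}

Fix $T>0$. As in \cite{DM25}, let $Y_1,Y_2,\dots$ be i.i.d.\ real-valued processes on $[0,T]$ with
\begin{equation}\label{sde}
dY_i(t)=\tau_i\,\vp_i\cdot a(Y_i(t))\,dt+\sqrt{\tau_i}\,c(Y_i(t);\eta)\,dw_i(t),\qquad \vp_i=(\vp_f,\vp_{r,i}).
\end{equation}
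\begin{itemize}
\item The functions $a=(a_f,a_r):\mbbr\to\mbbr^{p_{\vp_f}+p_{\vp_r}}$ and $c$ are known. Either block of $a$ may be absent. The fixed effects are $\eta\in\mbbr^{p_\eta}$ and $\vp_f$.
\item The random effects are $\tau_i$, with density $f(\cdot;\theta_\tau)$ on $(0,\infty)$, and $\vp_{r,i}\sim N(0,\Sig_r)$.
\item The variables $Y_i(0)$, $\tau_i$, $\vp_{r,i}$ and the standard Wiener process $w_i$ are mutually independent. The law of $Y_i(0)$ does not depend on the parameter.
\end{itemize}
The parameter is $\vt=(\eta,\theta_\tau,\vt_2)\in\mbbr^p$, where $\vt_2=(\vp_f,\mathrm{vech}\,\Sig_r)$. It ranges over a product $\Theta=\Theta_\eta\times\Theta_\tau\times\Theta_2$ of bounded convex domains, and $\Sig_r$ is positive definite throughout $\overline{\Theta}_2$. The true value is $\vt_0\in\Theta$. We observe
\[
\bY_i:=(Y_i(t_j))_{j=0}^n,\qquad i=1,\dots,N,\qquad t_j=jh,\quad h=T/n.
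\]
The law of $\bY_1$ is denoted by $P_{n,\vt}$. Limits are taken along an arbitrary sequence of pairs $(N,n)$ with $\min(N,n)\to\infty$, and under $\vt_0$ unless we say otherwise.

\subsection{Basic notation}

\begin{itemize}
\item $C$ is a positive constant whose value may vary, and a prime on a function of $y$ means $\p_y$.
\item $A^{\otimes2}=AA^\top$ and $M[x^{\otimes2}]=x^\top Mx$. The $N(0,\Sig)$-density is $\phi(\cdot;\Sig)$.
\item $S:=c^2$ and $g:=\p_\eta\log S$.
\item We drop the index $i$ when only one individual is involved. For a function $u$ of $y$, we put $u_j=u(Y(t_j))$ and $\D_ju=u_j-u_{j-1}$. Increments $\D_jY$ and $\D_jw$ are defined in the same way. Inside an integral with respect to $dt$, $dw$ or $dY$, the symbol $u$ stands for $u(Y(t))$.
\item $\sum_j=\sum_{j=1}^n$, $\sum_i=\sum_{i=1}^N$, and $\int_j=\int_{t_{j-1}}^{t_j}$.
\item $D_n:=\diag(\sqrt n\,I_{p_\eta},I_{p-p_\eta})$, so that the rate matrix is $\sqrt N D_n$.
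\end{itemize}

The drift enters the analysis through
\[
M:=\tau\int_0^T\frac{a^{\otimes2}}{S}\,dt,\qquad v:=\int_0^T\frac aS\,dY
\]
and the function
\begin{align}
\Lambda(M,v;\vt_2)&:=\log\int\exp\Big(\vp\cdot v-\frac12M[\vp^{\otimes2}]\Big)\phi(\vp_r;\Sig_r)\,d\vp_r\label{Lambda}\\
&=\vp_f\cdot v_f-\frac12M_{ff}[\vp_f^{\otimes2}]-\frac12\log\det(I+\Sig_rM_{rr})\notag\\
&\qquad+\frac12(\Sig_r^{-1}+M_{rr})^{-1}\big[(v_r-M_{rf}\vp_f)^{\otimes2}\big],\notag
\end{align}
where the subscripts $f$ and $r$ indicate blocks. On the convex set where $M$ is non-negative definite, $\Lambda$ is smooth, and each of its derivatives has polynomial growth in $(M,v)$, uniformly in $\vt_2$.

\subsection{Assumptions}

The next three assumptions are in force throughout. All derivatives appearing in them are supposed to be continuous, up to the boundary of the parameter space.

\begin{ass}[Coefficients]\label{A:coef}
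The functions $\p_y^ka$ $(1\le k\le2)$ and $\p_\eta^l\p_y^kc$ $(0\le k\le2$, $0\le l\le3)$ are bounded, and $\inf c>0$. For every $K>0$,
\begin{equation}\label{moments}
\sup_{\vt}\sup_{t\le T}E_\vt\big[|Y(t)|^K\big]<\infty.
\end{equation}
\end{ass}

\begin{ass}[Time-scale distribution]\label{A:tau}
The density $f$ is positive. For one of the weights $\omega(\tau)=1+\tau+\tau^{-1}$ and $\omega(\tau)=1+\tau+|\log\tau|$, we have
\[
\sup_{\theta_\tau}\big|\p_{\theta_\tau}^k(\tau\p_\tau)^l\log f(\tau;\theta_\tau)\big|\le C\omega(\tau)^C\qquad(0\le k\le3,\ 0\le l\le1),
\]
and $\sup_{\vt}E_\vt[\omega(\tau)^K]<\infty$ for every $K>0$.
\end{ass}

Let $\mci(\vt):=\diag(Q_{11}(\vt),\mci_{12}(\vt),\mcj_2(\vt))$ and $\mci_0:=\mci(\vt_0)$, where
\begin{gather*}
Q_{11}(\vt):=\frac12E_\vt\bigg[\frac1T\int_0^Tg^{\otimes2}dt-\Big(\frac1T\int_0^Tg\,dt\Big)^{\otimes2}\bigg],\\
\mci_{12}(\vt):=E_\vt\big[\{\p_{\theta_\tau}\log f(\tau;\theta_\tau)\}^{\otimes2}\big],\qquad
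\mcj_2(\vt):=E_\vt\big[\{\p_{\vt_2}\Lambda(M,v;\vt_2)\}^{\otimes2}\big].
\end{gather*}

\begin{ass}[Identifiability]\label{A:iden}
The matrix $\mci_0$ is invertible, and the following hold on $\overline\Theta$.
\begin{enumerate}
\item If $\eta\ne\eta_0$, then $t\mapsto S(Y(t);\eta_0)/S(Y(t);\eta)$ is non-constant with positive probability.
\item If $\theta_\tau\ne\theta_{\tau,0}$, then $f(\cdot;\theta_\tau)\ne f(\cdot;\theta_{\tau,0})$.
\item The only maximizer of $\vt_2\mapsto E_{\vt_0}[\Lambda(M,v;\vt_2)]$ is $\vt_{2,0}$.
\end{enumerate}
\end{ass}

\begin{rem}\label{rem:ass}
The hypotheses of \cite[Theorems 3.2 and 3.6]{DM25} imply ours. We point out the differences.
\begin{enumerate}
\item In \cite{DM25} the function $a$ is bounded. If $Y(0)$ has all moments, then \eqref{moments} holds more generally when $a_r$ is bounded and $y\,\vp_f\cdot a_f(y)\le C(1+|y|)$, by It\^o's formula for $(1+Y^2)^{1/2}$. This covers a mean-reverting Ornstein--Uhlenbeck drift with a random level.
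\item The first weight corresponds to \cite[Assumption 2.4]{DM25} and requires all negative moments of $\tau$. The second admits the gamma and Weibull families.
\item We drop the condition $\max_{i\le N}\lam_{\min}(M_i)^{-1}=O_p(1)$ of \cite[Assumption 3.5]{DM25}. For bounded $a$ we have $\lam_{\min}(M_i)\le C\tau_i$, so that condition fails for every density which is positive on $(0,\infty)$. Here $M_i$ may even be singular, as it is when $a_f=a_r$.
\end{enumerate}
\end{rem}

\section{Efficient quasi-likelihood inference}\label{sec:main}

\subsection{Exact likelihood: local asymptotic normality}

We begin with the information bound.

\begin{thm}\label{thm:lan}
There are random vectors $\D_{N,n}\cil N_p(0,\mci_0)$, functions of the observations, such that for every $\su\in\mbbr^p$,
\[
\log\frac{dP^{\otimes N}_{n,\,\vt_0+N^{-1/2}D_n^{-1}\su}}{dP^{\otimes N}_{n,\vt_0}}
=\su\cdot\D_{N,n}-\frac12\mci_0[\su^{\otimes2}]+o_p(1).
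\]
\end{thm}

The proof is in Section \ref{sec:p-lan}. We call an estimator $\vt^*$ \emph{efficient} if
\begin{equation}\label{eff}
\sqrt ND_n(\vt^*-\vt_0)=\mci_0^{-1}\D_{N,n}+o_p(1).
\end{equation}
By Le Cam's third lemma, such an estimator is regular with limit law $N_p(0,\mci_0^{-1})$. By H\'ajek's convolution theorem \cite[Section II.9]{IH81}, the limit law of any regular estimator in a LAN model is the convolution of this normal law with a probability measure. Thus \eqref{eff} is efficiency in the sense of H\'ajek and Le Cam.

\subsection{Stepwise estimator: efficiency and bias}

For one individual, let
\begin{gather*}
\wh\tau(\eta):=\frac1T\sum_j\frac{(\D_jY)^2}{S_{j-1}(\eta)},\\
\wh M(\eta):=\wh\tau(\eta)\,h\sum_j\frac{a_{j-1}^{\otimes2}}{S_{j-1}(\eta)},\qquad
\wh v(\eta):=\sum_j\frac{a_{j-1}\D_jY}{S_{j-1}(\eta)},
\end{gather*}
and define three quasi-log-likelihoods:
\begin{gather*}
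\ell_{11}(\eta):=-\frac12\sum_j\log S_{j-1}(\eta)-\frac n2\log\wh\tau(\eta),\\
\ell_{12}(\eta,\theta_\tau):=\log f(\wh\tau(\eta);\theta_\tau),\qquad
\ell_2(\eta,\vt_2):=\Lambda(\wh M(\eta),\wh v(\eta);\vt_2).
\end{gather*}
The estimator $\wh\vt=(\wh\eta,\wh\theta_\tau,\wh\vt_2)$ of \cite{DM25} is given by
\begin{gather*}
\wh\eta\in\argmax_{\overline\Theta_\eta}\sum_i\ell_{11,i},\qquad
\wh\theta_\tau\in\argmax_{\overline\Theta_\tau}\sum_i\ell_{12,i}(\wh\eta,\cdot),\\
\wh\vt_2\in\argmax_{\overline\Theta_2}\sum_i\ell_{2,i}(\wh\eta,\cdot).
\end{gather*}
In \cite{DM25} the last criterion is written with the inverses of the $\wh M_i$. When these exist, the two forms differ by a term free of $\vt_2$.

We introduce the individual quasi-score and its mean under the model:
\begin{equation}\label{psi}
\psi_n(\vt):=\big(n^{-1/2}\p_\eta\ell_{11},\ \p_{\theta_\tau}\ell_{12},\ \p_{\vt_2}\ell_2\big),\qquad b_n(\vt):=E_\vt[\psi_n(\vt)].
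\end{equation}
The mean exists for all large $n$ by Lemma \ref{lem:psi}. We also put
\[
\Psi(\vt):=\frac1N\sum_i\psi_{n,i}(\vt),\qquad \wh\mci:=\frac1N\sum_i\psi_{n,i}(\wh\vt)^{\otimes2}.
\]

\begin{thm}\label{thm:step}
We have $b_n(\vt_0)=O(n^{-1/2})$, $\wh\mci=\mci_0+O_p(N^{-1/2}+n^{-1/2})$, and
\begin{equation}\label{step-exp}
\sqrt ND_n(\wh\vt-\vt_0)=\mci_0^{-1}\big(\D_{N,n}+\sqrt N\,b_n(\vt_0)\big)+O_p\bigg(\frac1{\sqrt N}+\frac{\sqrt N}n\bigg).
\end{equation}
In particular, $\wh\vt$ is always consistent, and it is efficient if $N/n\to0$.
\end{thm}

The term $b_n$ in \eqref{step-exp} cannot be neglected in general.

\begin{prop}\label{prop:sharp}
Let $S(y;\eta)=\exp(\eta\cos y)$, $a=a_f\equiv1$ and $Y(0)=0$. Let $\tau$ be log-normal, and let $\eta_0=\vp_{f,0}=0$. Put $Q=Q_{11}(\vt_0)>0$ and
\[
\mathsf b:=\frac1{2T}\int_0^TE\big[\tau t\,e^{-\tau t/2}\big]dt>0.
\]
If $N/n\to\mathsf k\in[0,\infty)$, then $\sqrt{nN}(\wh\eta-\eta_0)\cil N(\sqrt{\mathsf k}\,\mathsf b/Q,\,1/Q)$. If $N/n\to\infty$, then $n(\wh\eta-\eta_0)\cip\mathsf b/Q$.
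\end{prop}

Both statements are proved in Section \ref{sec:p-step}. In this example the Euler scheme is exact at $\vt_0$. The bias is caused by profiling the $\tau_i$, so a better approximation of the transition density alone would not remove it.

\subsection{Arbitrary designs: recentred quasi-score}

The function $\Psi(\vt)-b_n(\vt)$ is an unbiased estimating function. We will show that the Lipschitz constant of $b_n$ with respect to $D_n\vt$ is $O(n^{-1/2})$. Subtracting $b_n$ therefore costs no information, and the scoring iteration
\begin{equation}\label{iter}
\vt^{(0)}:=\wh\vt,\qquad
\vt^{(k+1)}:=\vt^{(k)}+D_n^{-1}\wh\mci^{-1}\big\{\Psi(\vt^{(k)})-b_n(\vt^{(k)})-e_k\big\}
\end{equation}
reduces the bias geometrically. Here $e_k$ is the numerical error made in evaluating $b_n(\vt^{(k)})$, and $e_k=0$ is allowed. If $\wh\mci$ is singular or the update leaves $\Theta$, we set $\vt^{(k+1)}=\vt^{(k)}$. Define
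\[
\wt\vt=(\wt\eta,\wt\theta_\tau,\wt\vt_2):=\vt^{(m)},\qquad m:=\lceil2\log N/\log n\rceil.
\]

\begin{thm}\label{thm:main}
Let $N,n\to\infty$ in an arbitrary way, and let $\max_{k<m}|e_k|=o_p(N^{-1/2})$. Then $\wt\vt$ is efficient. In particular,
\[
\Big(\sqrt{nN}(\wt\eta-\eta_0),\ \sqrt N(\wt\theta_\tau-\theta_{\tau,0}),\ \sqrt N(\wt\vt_2-\vt_{2,0})\Big)\cil N_p\big(0,\mci_0^{-1}\big),
\]
and $\wh\mci^{1/2}\sqrt ND_n(\wt\vt-\vt_0)\cil N_p(0,I_p)$.
\end{thm}

The proof is in Section \ref{sec:p-main}.

\begin{rem}
No transition density is needed in \eqref{iter}. At step $k$, one may replace $b_n(\vt^{(k)})$ by the average of $\psi_n(\vt^{(k)})$ over $N'$ new independent draws from $P_{n,\vt^{(k)}}$. Lemma \ref{lem:psi} then gives $E[\max_{k<m}|e_k|^2]\le Cm/N'$, so the theorem applies if $N'/(mN)\to\infty$. The number $m$ of steps stays bounded when $N$ grows at most polynomially in $n$.
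\end{rem}

\subsection{Closed-form correction: second-order quasi-likelihood}

When $N=o(n^2)$, the expectation $b_n$ can be avoided. With $c$ and $S$ evaluated at $\eta$, and for $x\in\mbbr$, let
\begin{align*}
\check\tau(\eta)&:=\frac1T\sum_j\bigg(\int_{Y(t_{j-1})}^{Y(t_j)}\frac{dy}{c(y)}\bigg)^2,\qquad
M_n(x):=e^xh\sum_j\Big(\frac{a^{\otimes2}}S\Big)_{j-1},\\
v_n(x)&:=\int_{Y(0)}^{Y(T)}\frac{a(y)}{S(y)}\,dy-\frac{e^xh}2\sum_j\big(S\,(a/S)'\big)_{j-1},\\
\Phi_n(x;\vt)&:=x+\log f(e^x;\theta_\tau)+\Lambda(M_n(x),v_n(x);\vt_2)\\
&\qquad-\frac12\log\frac{c_n}{c_0}+\frac{e^xh}8\sum_j\big(2cc''-(c')^2\big)_{j-1}.
\end{align*}
The \emph{second-order quasi-likelihood} of an individual and the associated one-step estimator are
\begin{align*}
\ell^\sharp(\vt)&:=-\frac n2\log\check\tau(\eta)-\sum_j\log c_j(\eta)+\Phi_n(\log\check\tau(\eta);\vt),\\
\vt^\sharp&:=\wh\vt+D_n^{-1}\wh\mci^{-1}D_n^{-1}\frac1N\sum_i\p_\vt\ell_i^\sharp(\wh\vt).
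\end{align*}

\begin{thm}\label{thm:closed}
Suppose in addition that the bounds of Assumption \ref{A:coef} hold for $k=3$ and those of Assumption \ref{A:tau} hold for $l=2$. Then
\[
\sqrt ND_n(\vt^\sharp-\vt_0)=\mci_0^{-1}\D_{N,n}+O_p\bigg(\frac1{\sqrt N}+\frac{\sqrt N}n\bigg).
\]
In particular, $\vt^\sharp$ is efficient if $N/n^2\to0$.
\end{thm}

The proof is in Section \ref{sec:p-closed}.

\subsection{Connections to earlier work}

The estimator $\wh\vt$ and the matrices $Q_{11}$ and $\mci_{12}$ come from \cite{DM25}, where the profiling step builds on \cite{EguMas19}. Our $\mcj_2$ is the covariance of the gradient of $\Lambda$. The expression displayed before \cite[Theorem 3.6]{DM25} has additional factors $\tau_1^{-1}$, which do not occur in that gradient. In the more special models of \cite{DGS13,DGS15,DGL18a,DGL18b}, the usual condition is $N/n\to0$. It is relaxed to $N/n^2\to0$ for the parameters of the time-scale law when $c$ is known. The condition $N/n\to0$ also appears for interacting particles in \cite{AHPP23}.

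Heidari and Podolskij \cite{HeiPod25} prove LAN with the same two rates for independent McKean--Vlasov diffusions, which have no random effects. Like them, we represent the score by Malliavin integration by parts, following Gobet \cite{Gob01}. Our weight is an infinitesimal version of the path reparametrization of Roberts and Stramer \cite{RobStr01}. It does not involve the derivative of the flow, which need not be integrable over the random effects. Passing to the observed score by conditioning is classical \cite{LeCYan88}; see \cite{Nin26} for a recent use with diffusions. The step specific to the present model is a second integration by parts, in $\log\tau$, which accounts for the unobserved time scale.

The bias in Proposition \ref{prop:sharp} is an incidental parameter bias, of the kind known for panel data \cite{FerWei18}. Centring a profile score is an idea of McCullagh and Tibshirani \cite{McCTib90}, and simulation-based corrections are developed in \cite{Kuk95,GPY10}. The function $\ell^\sharp$ combines the density expansion of \cite{DacFlo86} with a Laplace approximation in $\log\tau$.

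\section{Discussion}\label{sec:disc}

The balance condition \eqref{balance} is not intrinsic to the model: the same information bound is attained however large $N$ is compared with $n$. The bound for $\theta_\tau$ is the one for directly observed $\tau_i$, and the bound for $\vt_2$ is the one for continuous records. For $\eta$, the cost of not knowing the time scales is the subtracted term in $Q_{11}$.

Both corrections use the whole parametric model, whereas the first stage of \cite{DM25} can be run without specifying the drift. Our score representation is one-dimensional. Condition \eqref{moments} still excludes a linear drift with a Gaussian slope and a log-normal time scale. Finally, the results are asymptotic, and we have not examined finite-sample performance.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Generic notation and preliminary estimates}

In this section and the next, we consider one individual generated under an arbitrary $\vt\in\Theta$. Functions are evaluated at this $\vt$ unless another argument is shown. Let $\mcf_t$ be generated by $(Y(0),\tau,\vp_r)$ and $(w(s))_{s\le t}$.

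\begin{itemize}
\item We write $\zeta=\OO(r_n)$ if, for every $K>0$, there are $C_K$ and $n_K$ such that $E_\vt[|\zeta|^K]\le C_Kr_n^K$ for $n\ge n_K$. The bound must be uniform in $\vt$ and in any index $j$ or time $t$ on which $\zeta$ depends. These orders multiply, and they are preserved by conditional expectations.
\item $\mcp_k$ is the class of $C^k$-functions of $y$, possibly depending on $(\vt,\tau,\vp)$, whose derivatives of orders $0,\dots,k$ are bounded by $C(1+|y|+\tau+|\vp|)^C$.
\item We put $\sig:=\sqrt\tau\,c$, $z_j:=\D_jw/\sqrt h$, $\xi_j:=\D_jY/(\sqrt h\,\sig_{j-1})$, and
\[
\rho:=\frac{\wh\tau}\tau=\frac1n\sum_j\xi_j^2,\qquad \bar g:=\frac1n\sum_jg_{j-1},\qquad W(u):=\frac1{\sqrt n}\sum_ju_{j-1}(z_j^2-1).
\]
\end{itemize}

For $\mcf_{t_j}$-measurable $\zeta_j$, the Burkholder inequality gives
\begin{equation}\label{sum}
\zeta_j=\OO(r_n),\quad E_\vt[\zeta_j|\mcf_{t_{j-1}}]=\OO(r_n')
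\quad\Longrightarrow\quad\sum_j\zeta_j=\OO(\sqrt n\,r_n+nr_n').
\end{equation}
In particular, $W(u)=\OO(1)$ for $u\in\mcp_0$. Let $t\in[t_{j-1},t_j]$. By \eqref{moments}, the difference $u(Y(t))-u_{j-1}$ is $\OO(\sqrt h)$ for $u\in\mcp_1$. By It\^o's formula it equals $(\sig u')_{j-1}(w(t)-w(t_{j-1}))+\OO(h)$ for $u\in\mcp_2$. Hence, for $u\in\mcp_2$ and $\tilde u\in\mcp_1$,
\begin{equation}\label{ito}
\frac1{\sqrt h}\int_j(u\,dw+\tilde u\,dt)=u_{j-1}z_j+\sqrt h\Big\{\frac12(\sig u')_{j-1}(z_j^2-1)+\tilde u_{j-1}\Big\}+\OO(h).
\end{equation}
The same estimates and \eqref{sum} give, for $u\in\mcp_k$ and $k=1,2$,
\begin{equation}\label{riemann}
\begin{split}
h\sum_ju_{j-1}&=\int_0^Tu\,dt+\OO(n^{-k/2}),\\
\sum_ju_{j-1}\D_jX&=\int_0^Tu\,dX+\OO(n^{-1/2}).
\end{split}
\end{equation}
Here $X$ is any It\^o process whose coefficients are $\mcp_0$-functions of $Y$.

Apply \eqref{ito} with $(u,\tilde u)=(c,\sqrt\tau\,\vp\cdot a)$. Up to $\OO(h)$, the difference $\xi_j^2-z_j^2$ is then $\sqrt h$ times an odd polynomial in $z_j$ with $\mcf_{t_{j-1}}$-measurable $\OO(1)$ coefficients. By \eqref{sum},
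\begin{equation}\label{xi}
\frac1{\sqrt n}\sum_ju_{j-1}(\xi_j^2-1)=W(u)+\OO(n^{-1/2}),\qquad u\in\mcp_0.
\end{equation}

The next lemma freezes the coefficient over a short final interval, as in \cite{FouPri10}.

\begin{lem}\label{lem:rho}
We have $\rho>0$ a.s.\ and $\rho^{-1}=\OO(1)$.
\end{lem}

\begin{proof}
For $\ep\in(0,1)$, put $t_j^-=t_j-\ep^{3/2}h$ and
\[
\xi_j^\ep:=\frac{Y(t_j^-)-Y(t_{j-1})+\sig(Y(t_j^-))\{w(t_j)-w(t_j^-)\}}{\sqrt h\,\sig_{j-1}}.
\]
Then
\[
\xi_j-\xi_j^\ep=\frac1{\sqrt h\,c_{j-1}}\int_{t_j^-}^{t_j}\Big(\sqrt\tau\,\vp\cdot a\,dt+\{c-c(Y(t_j^-))\}\,dw\Big),
\]
which has $L^K$-norm at most $C_K\ep^{3/2}$. The variable $\xi_j^\ep$ is $\mcf_{t_j}$-measurable. Given $\mcf_{t_j^-}$, it is Gaussian with standard deviation at least $\ep^{3/4}/C$, so that $P_\vt[|\xi_j^\ep|\le2\ep\,|\,\mcf_{t_{j-1}}]\le C\ep^{1/4}$. For any set $B$ of $l$ indices, successive conditioning and Markov's inequality give
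\[
P_\vt\Big[\max_{j\in B}|\xi_j|\le\ep\Big]\le(C\ep^{1/4})^l+\sum_{j\in B}P_\vt\big[|\xi_j-\xi_j^\ep|>\ep\big]\le C_l\,\ep^{l/4}.
\]
Thus $\rho>0$ a.s., and $E_\vt[(\sum_{j\in B}\xi_j^2)^{-K}]$ is uniformly bounded if $l>8K$. For $n\ge l$, take $\lfloor n/l\rfloor$ disjoint sets of size $l$. Then $2l\rho$ is at least the average of the corresponding sums, and the convexity of $x\mapsto x^{-K}$ finishes the proof.
\end{proof}

From \eqref{riemann}, \eqref{xi} and Lemma \ref{lem:rho},
\begin{equation}\label{hats}
\log\rho=\frac{W(1)}{\sqrt n}+\OO(n^{-1}),\qquad |\rho-1|+|\wh M-M|+|\wh v-v|=\OO(n^{-1/2}).
\end{equation}
We also need bounds that are uniform in the argument $\eta'$. The ratio $\wh\tau(\eta')/\wh\tau(\eta)$ lies in $[1/C,C]$, and both weights satisfy $\omega(s\tau)\le\max(s,s^{-1})\omega(\tau)$. Hence
\begin{equation}\label{omega}
\omega(\tau')\le C(\rho+\rho^{-1})\omega(\tau)=\OO(1)\quad\text{for all $\tau'$ between $\tau$ and $\wh\tau(\eta')$.}
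\end{equation}
Moreover,
\begin{equation}\label{unif}
\begin{gathered}
\sup_{\eta'}|\p_\eta^l\log\wh\tau(\eta')|\le C\quad(1\le l\le3),\\
\sup_{\eta'}\big(|\p_\eta^l\wh M(\eta')|+|\p_\eta^l\wh v(\eta')|\big)=\OO(1)\quad(l=0,1).
\end{gathered}
\end{equation}
Only the bound for $\wh v$ is not immediate. By \eqref{sum}, $\p_\eta^l\wh v(\eta')=\OO(1)$ for $l\le2$, with constants free of $\eta'$. The bound then follows from the Sobolev inequality $\sup|u|^K\le C_K\int_{\Theta_\eta}(|u|^K+|\p_\eta u|^K)\,d\eta$, valid for $K>p_\eta$.

\begin{lem}\label{lem:psi}
We have
\begin{equation}\label{psi-exp}
\psi_n(\vt)=\Big(\frac{W(g)-\bar g\,W(1)}2,\ \p_{\theta_\tau}\log f(\tau),\ \p_{\vt_2}\Lambda(M,v)\Big)+\OO(n^{-1/2}).
\end{equation}
Let $J_n:=(\p_\vt\psi_n)D_n^{-1}$. There are $J^\circ=\OO(1)$ and $\zeta_n=\OO(1)$ such that $E_\vt[J^\circ]=-\mci(\vt)$ and
\begin{equation}\label{jac}
|J_n(\vt')-J^\circ|\le\zeta_n\big(n^{-1/2}+|\vt'-\vt|\big)\quad\text{for all }\vt'\in\overline\Theta.
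\end{equation}
\end{lem}

\begin{proof}
Differentiation gives
\begin{equation}\label{score11}
\p_\eta\ell_{11}=\frac12\sum_jg_{j-1}\Big(\frac{\xi_j^2}\rho-1\Big)=\frac1{2\rho}\sum_j(g_{j-1}-\bar g)(\xi_j^2-1).
\end{equation}
With \eqref{xi}, this yields the first component of \eqref{psi-exp}. The other two follow from \eqref{hats}, \eqref{omega} and the mean value theorem in $\log\tau$ and in $(M,v)$.

The non-zero off-diagonal blocks of $J_n$ are $n^{-1/2}\p_\eta\p_{\theta_\tau}\ell_{12}$ and $n^{-1/2}\p_\eta\p_{\vt_2}\ell_2$. By \eqref{omega} and \eqref{unif}, their suprema over $\vt'$ are $\OO(n^{-1/2})$, and the diagonal blocks have $\OO(1)$ Lipschitz constants in $\vt'$. At $\vt'=\vt$, the first diagonal block is
\[
-\frac1{2n}\sum_j(\p_\eta g)_{j-1}-\frac12\sum_j\frac{\xi_j^2}{n\rho}(g^{\otimes2}-\p_\eta g)_{j-1}+\frac12\Big(\sum_j\frac{\xi_j^2}{n\rho}g_{j-1}\Big)^{\otimes2}.
\]
Using \eqref{riemann}, \eqref{xi} and \eqref{hats}, we obtain \eqref{jac} with the block-diagonal matrix $J^\circ$ whose blocks are
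\[
-\frac1{2T}\int_0^Tg^{\otimes2}dt+\frac12\Big(\frac1T\int_0^Tg\,dt\Big)^{\otimes2},\qquad \p_{\theta_\tau}^2\log f(\tau),\qquad \p_{\vt_2}^2\Lambda(M,v).
\]
By Girsanov's theorem, $e^{\Lambda(M,v)}$ is the density of the law of $(\tau,Y(\cdot))$ with respect to its law under zero drift. The first two logarithmic derivatives of this density in $\vt_2$, and those of $f$ in $\theta_\tau$, have moments of all orders uniformly in the parameter. We may therefore differentiate twice under the integral sign, and $E_\vt[J^\circ]=-\mci(\vt)$ follows.
\end{proof}

\subsection{The exact score}

\subsubsection{Frozen random effects}

For the moment, treat $Y(0)=y_0$, $\vp_r$ and $x=\log\tau$ as constants. Let $(\eta,x,\vp_f)$ move along a straight line with parameter $\lam$, and denote $\p_\lam$ by a dot. Define the following functions of $y$:
\begin{gather*}
F(y):=\int_{y_0}^y\frac{dy'}{\sig(y')},\qquad q:=\frac{\dot\sig}\sig,\qquad H(y):=-\dot F(y)=\int_{y_0}^y\frac{q(y')}{\sig(y')}\,dy',\\
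\al:=\sqrt\tau\Big(\frac{\vp\cdot a}c-\frac{c'}2\Big),\qquad \kappa:=\sig\al',\qquad\beta:=q\al+\frac12\sig q'.
\end{gather*}
It\^o's formula gives
\begin{equation}\label{lamperti}
dF(Y)=dw+\al\,dt,\qquad dH(Y)=q\,dw+\beta\,dt.
\end{equation}

\begin{lem}\label{lem:ibp}
For $G\in C_c^\infty(\mbbr^{n+1})$, the map $\lam\mapsto E[G(\bY)]$ is $C^1$ with derivative $E[G(\bY)s]$, where $s$ is the centred random variable
\begin{equation}\label{s}
\begin{split}
s:=\int_0^T\dot\al\,dw+\sum_j\bigg\{&\frac{\D_jH}h\int_j\big(1-(t-t_{j-1})\kappa\big)dw-q_j\\
&+\int_j\kappa\,(H-H_{j-1})\,dw\bigg\}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The coefficients of the frozen equation are $C^2$ in $(y,\lam)$ and Lipschitz in $y$. Hence $Y(t)$ is continuously differentiable in $\lam$ in every $L^K$ \cite[Section 2.8]{Kry80} and belongs to every Malliavin space $\mathbb D^{1,K}$ \cite[Theorem 2.2.1]{Nua06}, with bounds uniform in $t$. Write $\mathsf D$ for the Malliavin derivative, $\delta$ for its adjoint, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2[0,T]$.

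Differentiating the integrated form of the first equation in \eqref{lamperti} with respect to $\lam$, we see that $V:=\dot Y/\sig(Y)$ satisfies
\begin{equation}\label{V}
V(t)-H(Y(t))=\int_0^t(\dot\al+\kappa V)\,dt'.
\end{equation}
Now apply $\mathsf D$ to the same equation. For any process $U$ with paths in $L^2[0,T]$, adapted or not, $Z^U(t):=\langle\mathsf DY(t),U\rangle/\sig(Y(t))$ is the unique solution of the pathwise linear equation
\begin{equation}\label{Z}
Z(t)=\int_0^t(\kappa Z+U)\,dt'.
\end{equation}

Let $L$ be the piecewise linear function with $L(t_j)=H_j$; note that $L(0)=0$. Choose
\[
U:=\dot\al(Y)+\kappa(Y)\{H(Y)-L\}+dL/dt.
\]
By \eqref{V}, the process $V-H(Y)+L$ solves \eqref{Z}. It agrees with $V$ at the sampling times, so $\langle\mathsf DY(t_j),U\rangle=\dot Y(t_j)$ for every $j$. Consequently $\p_\lam E[G(\bY)]=E[\langle\mathsf DG(\bY),U\rangle]$, and it remains to show that $\delta(U)=s$.

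On $(t_{j-1},t_j]$ we have $U=\dot\al+\kappa(H-H_{j-1})+(\D_jH)\pi_j$, where
\[
\pi_j(t):=h^{-1}\{1-(t-t_{j-1})\kappa(Y(t))\}1_{(t_{j-1},t_j]}(t).
\]
The first two terms of $U$, and $\pi_j$, are adapted, so $\delta$ acts on them as the It\^o integral. By \eqref{Z}, $Z^{\pi_j}$ vanishes up to $t_{j-1}$ and equals $(t-t_{j-1})/h$ on $[t_{j-1},t_j]$. Therefore $\langle\mathsf D\D_jH,\pi_j\rangle=(\sig H')_j=q_j$. The product rule \cite[Proposition 1.3.3]{Nua06} states that $\delta(X\pi)=X\delta(\pi)-\langle\mathsf DX,\pi\rangle$ for $X\in\mathbb D^{1,2}$ and $\pi$ in the domain of $\delta$, when $X\pi$ and the right-hand side are square integrable. It gives $\delta((\D_jH)\pi_j)=\D_jH\int_j\pi_j\,dw-q_j$, and \eqref{s} follows.
\end{proof}

\subsubsection{Integrating out the random effects}

Let $(Y(0),\tau,\vp_r)$ be random again. The weight \eqref{s} is linear in the direction of the line. Denote its coordinates by $s_\eta$, $s_x$ and $s_f$; they correspond to $q=g/2$, $q=1/2$ and $q=0$.

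We have $q\in\mcp_2$, $\beta\in\mcp_1$ and $\dot\al,\kappa\in\mcp_0$. By \eqref{ito} and \eqref{lamperti}, the product $\D_jH\D_jw/h$ is the sum of $q_{j-1}z_j^2$, of $\sqrt h$ times an odd polynomial in $z_j$, and of $\OO(h)$. Each term in the braces of \eqref{s} that contains $\kappa$ is $\OO(h)$. Hence \eqref{sum} gives $s=\sqrt n\,W(q)+\OO(1)$. Putting $s_*:=s_x+1+\tau\p_\tau\log f(\tau)$, we obtain
\begin{equation}\label{s-exp}
\begin{gathered}
s_\eta=\frac{\sqrt n}2W(g)+\OO(1),\qquad s_*=\frac{\sqrt n}2W(1)+\OO(1),\\
s_f=\sqrt\tau\int_0^T\frac{a_f}c\,dw=(v-M\vp)_f.
\end{gathered}
\end{equation}
Let $s_2:=(s_f,\p_{\mathrm{vech}\,\Sig_r}\log\phi(\vp_r;\Sig_r))$, and define the centred random vector
\[
\dot\ell_n(\vt):=E_\vt\big[\big(s_\eta,\ \p_{\theta_\tau}\log f(\tau),\ s_2\big)\,\big|\,\bY\big].
\]

We check that $\dot\ell_n$ is the score of $P_{n,\vt}$. Let $\vt(\lam)=\vt+\lam(\vt'-\vt)$, $0\le\lam\le1$, be a segment in $\Theta$. Multiply the frozen expectation of $G(\bY)$ by the density of $(\tau,\vp_r)$, differentiate in $\lam$ by Lemma \ref{lem:ibp}, and integrate. Fubini's theorem applies by \eqref{s-exp} and gives the identity of measures
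\[
P_{n,\vt(\lam)}-P_{n,\vt}=\int_0^\lam\big\{(\vt'-\vt)\cdot\dot\ell_n(\vt(\lam'))\big\}P_{n,\vt(\lam')}\,d\lam'.
\]
Thus every $P_{n,\vt(\lam)}$ is dominated by $\nu:=P_{n,\vt}+\int_0^1P_{n,\vt(\lam')}d\lam'$. Taking jointly measurable densities in this identity, we get versions $p_\lam$ of $dP_{n,\vt(\lam)}/d\nu$ that are absolutely continuous in $\lam$ at $\nu$-almost every point, with
\begin{equation}\label{dp}
\p_\lam p_\lam=\big\{(\vt'-\vt)\cdot\dot\ell_n(\vt(\lam))\big\}\,p_\lam\qquad\text{a.e.}
\end{equation}

Next we integrate by parts in $x=\log\tau$. Fix $(y_0,\vp_r)$, let $\Gamma(x)$ be the frozen expectation of $G(\bY)$, and let $\chi(x)$ be $1$ or $x$. For almost every $(y_0,\vp_r)$, the $C^1$-function $\chi(x)\Gamma(x)e^xf(e^x)$ and its derivative are integrable over $\mbbr$, by \eqref{s-exp} and Assumption \ref{A:tau}. The derivative therefore integrates to zero. This gives $E_\vt[G(\bY)\{\chi(\log\tau)s_*+\chi'(\log\tau)\}]=0$. Since $\log\rho=\log\wh\tau-\log\tau$ and $\wh\tau$ is a function of $\bY$, we conclude that
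\begin{equation}\label{stein}
E_\vt[s_*|\bY]=0,\qquad E_\vt[s_*\log\rho\,|\,\bY]=1.
\end{equation}
Inserting \eqref{hats} and \eqref{s-exp} gives
\begin{equation}\label{W1}
E_\vt[W(1)|\bY]=\OO(n^{-1/2}),\qquad E_\vt[W(1)^2|\bY]=2+\OO(n^{-1/2}).
\end{equation}

Finally, by Girsanov's theorem and Bayes' formula, the conditional density of $\vp_r$ given $(\tau,Y(\cdot))$ is proportional to the integrand in \eqref{Lambda}. Hence
\begin{equation}\label{bayes}
E_\vt[s_2\,|\,\tau,Y(\cdot)]=\p_{\vt_2}\Lambda(M,v).
\end{equation}

\begin{lem}\label{lem:key}
We have
\begin{equation}\label{key}
D_n^{-1}\dot\ell_n(\vt)=\psi_n(\vt)+\OO(n^{-1/2}).
\end{equation}
Moreover, for all large $n$ and all $\vt,\vt'\in\Theta$,
\begin{gather}
|b_n(\vt)|+\big|E_\vt[\psi_n(\vt)^{\otimes2}]-\mci(\vt)\big|\le Cn^{-1/2},\label{info}\\
|b_n(\vt')-b_n(\vt)|\le Cn^{-1/2}|D_n(\vt'-\vt)|.\label{lip}
\end{gather}
\end{lem}

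\begin{proof}
Write $\psi_n=(\psi_\eta,\psi_\tau,\psi_2)$. By \eqref{stein} and \eqref{bayes},
\[
D_n^{-1}\dot\ell_n=E_\vt\Big[\big(n^{-1/2}(s_\eta-\bar g\,s_*),\ \p_{\theta_\tau}\log f(\tau),\ \p_{\vt_2}\Lambda(M,v)\big)\,\Big|\,\bY\Big].
\]
By \eqref{s-exp} and \eqref{psi-exp}, the vector inside is $\psi_n+\OO(n^{-1/2})$. As $\psi_n$ is a function of $\bY$, this proves \eqref{key}. Taking expectations gives the bound for $|b_n|$.

We turn to the second moments, writing $\approx$ for equality up to $O(n^{-1/2})$ uniformly in $\vt$. We have $\frac12W(g)=\psi_\eta+\frac12\bar g\,W(1)+\OO(n^{-1/2})$. Conditioning on $\bY$ and using \eqref{W1}, we get
\[
\frac12E_\vt\Big[\frac1n\sum_jg_{j-1}^{\otimes2}\Big]=\frac14E_\vt[W(g)^{\otimes2}]\approx E_\vt[\psi_\eta^{\otimes2}]+\frac12E_\vt[\bar g^{\otimes2}].
\]
Thus $E_\vt[\psi_\eta^{\otimes2}]\approx Q_{11}(\vt)$ by \eqref{riemann}. The other diagonal blocks follow from \eqref{psi-exp}.

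In the off-diagonal blocks, \eqref{W1} allows us to replace $\psi_\eta$ by $\frac12W(g)$. By \eqref{xi}, $W(g)$ is a function of $(\tau,Y(\cdot))$ up to $\OO(n^{-1/2})$. Hence \eqref{psi-exp} and \eqref{bayes} give
\begin{gather*}
E_\vt[\psi_\eta\psi_\tau^\top]\approx\tfrac12E_\vt[W(g)\,\p_{\theta_\tau}\log f(\tau)^\top],\qquad
E_\vt[\psi_\tau\psi_2^\top]\approx E_\vt[\p_{\theta_\tau}\log f(\tau)\,s_2^\top],\\
E_\vt[\psi_\eta\psi_2^\top]\approx\tfrac12E_\vt[W(g)s_2^\top].
\end{gather*}
The first two right-hand sides vanish because $E_\vt[W(g)|\mcf_0]=0$ and $E_\vt[s_2|\tau]=0$. In the third, the $\mcf_0$-measurable component of $s_2$ contributes zero. By \eqref{riemann}, we may replace $s_f$ by $\sqrt{\tau h}\sum_j(a_f/c)_{j-1}z_j$, which is orthogonal to $W(g)$ since $E[z_j(z_j^2-1)]=0$. This proves \eqref{info}.

For \eqref{lip}, differentiate $\psi_n(\vt(\lam))p_\lam$ by \eqref{dp} and use Fubini's theorem:
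\[
b_n(\vt')-b_n(\vt)=\int_0^1E_{\vt(\lam)}\Big[\big\{J_n+\psi_n(D_n^{-1}\dot\ell_n)^\top\big\}(\vt(\lam))\Big]d\lam\ D_n(\vt'-\vt).
\]
By \eqref{jac}, \eqref{key} and \eqref{info}, the integrand is $-\mci(\vt(\lam))+\mci(\vt(\lam))+O(n^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lan}}\label{sec:p-lan}

Define
\[
\D_{N,n}:=\frac1{\sqrt N}\sum_iD_n^{-1}\dot\ell_{n,i}(\vt_0).
\]
The summands are i.i.d.\ and centred. By Lemma \ref{lem:key}, their fourth moments are bounded and their covariance tends to $\mci_0$. Lyapunov's theorem gives $\D_{N,n}\cil N_p(0,\mci_0)$.

Take the segment $\vt(\lam)=\vt_0+\lam N^{-1/2}D_n^{-1}\su$. Put $\mathsf l_\lam:=\su\cdot D_n^{-1}\dot\ell_n(\vt(\lam))$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. Applying \eqref{dp} to $\sqrt{p_\lam+\ep}$ and letting $\ep\downarrow0$, we obtain by dominated convergence
\begin{equation}\label{sqrt}
\sqrt N(\sqrt{p_\lam}-\sqrt{p_0})=\frac12\int_0^\lam\mathsf l_{\lam'}\sqrt{p_{\lam'}}\,d\lam'.
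\end{equation}
In particular, $\|\sqrt{p_\lam}-\sqrt{p_0}\|\le CN^{-1/2}$. Let $X:=\su\cdot\psi_n(\vt_0)$. By \eqref{key} and \eqref{jac}, used under $\vt(\lam)$,
\[
\|(\mathsf l_\lam-X)\sqrt{p_\lam}\|\le C(n^{-1/2}+N^{-1/2}),\qquad \|X^2\sqrt{p_\lam}\|\le C.
\]
The Cauchy--Schwarz inequality gives
\[
\|X(\sqrt{p_\lam}-\sqrt{p_0})\|^2\le\|\sqrt{p_\lam}-\sqrt{p_0}\|\,\|X^2(\sqrt{p_\lam}+\sqrt{p_0})\|\le CN^{-1/2}.
\]
Hence $\sup_\lam\|\mathsf l_\lam\sqrt{p_\lam}-\mathsf l_0\sqrt{p_0}\|\to0$, and \eqref{sqrt} yields
\begin{equation}\label{dqm}
\Big\|\sqrt N(\sqrt{p_1}-\sqrt{p_0})-\frac12\mathsf l_0\sqrt{p_0}\Big\|\to0.
\end{equation}

We finish with Le Cam's argument; compare \cite[Theorem 7.2]{vdV98}. Let $R_i:=2\{\sqrt{p_1/p_0}(\bY_i)-1\}$. By \eqref{dqm},
\[
E\big[(\sqrt NR_1-\mathsf l_0(\bY_1))^2\big]\to0,\qquad NE[R_1]=-N\|\sqrt{p_1}-\sqrt{p_0}\|^2\to-\frac14\mci_0[\su^{\otimes2}].
\]
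Since $E[\mathsf l_0^4]$ is bounded, it follows that $\max_i|R_i|\cip0$ and
\[
\sum_iR_i=\su\cdot\D_{N,n}-\frac14\mci_0[\su^{\otimes2}]+o_p(1),\qquad\sum_iR_i^2\cip\mci_0[\su^{\otimes2}].
\]
The log-likelihood ratio equals $2\sum_i\log(1+R_i/2)=\sum_iR_i-\frac14\sum_iR_i^2+o_p(1)$, which proves the theorem. \qed

\subsection{Proofs of Theorem \ref{thm:step} and Proposition \ref{prop:sharp}}\label{sec:p-step}

From now on, let $\sr:=N^{-1/2}+n^{-1/2}$.

\subsubsection{Consistency}

By \eqref{omega} and \eqref{unif}, the sample averages of $n^{-1}\ell_{11}$, $\ell_{12}$ and $\ell_2$ are Lipschitz on $\overline\Theta$ with $O_p(1)$ constants. The pointwise limits in probability below are therefore uniform. With $B:=S(\cdot;\eta_0)/S(\cdot;\eta)$, \eqref{riemann} and \eqref{xi} give
\[
\frac{\ell_{11}(\eta)-\ell_{11}(\eta_0)}n=\frac12\Big\{\frac1T\int_0^T\log B\,dt-\log\Big(\frac1T\int_0^TB\,dt\Big)\Big\}+\OO(n^{-1/2}).
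\]
As in \cite{DM25}, Jensen's inequality and Assumption \ref{A:iden}(1) show that the main term has negative mean for $\eta\ne\eta_0$. The law of large numbers then gives $\wh\eta\cip\eta_0$. By \eqref{hats} and the Lipschitz property, the averages of $\ell_{12}(\wh\eta,\theta_\tau)$ and $\ell_2(\wh\eta,\vt_2)$ converge to $E_{\vt_0}[\log f(\tau;\theta_\tau)]$ and $E_{\vt_0}[\Lambda(M,v;\vt_2)]$. These limits are continuous and are maximized only at the true values. Thus $\wh\vt\cip\vt_0$, and $\Psi(\wh\vt)=0$ with probability tending to one.

\subsubsection{Expansion}

The sample mean of $J^\circ$ is $-\mci_0+O_p(N^{-1/2})$. By \eqref{jac}, there is $\Xi=O_p(1)$ such that, for all $\vt\in\overline\Theta$ and with $d=D_n(\vt-\vt_0)$,
\begin{equation}\label{lin}
|\Psi(\vt)-\Psi(\vt_0)+\mci_0d|\le\Xi\,(\sr+|\vt-\vt_0|)\,|d|.
\end{equation}
The variables $\psi_{n,i}(\vt_0)-b_n(\vt_0)-D_n^{-1}\dot\ell_{n,i}(\vt_0)$ are i.i.d.\ and centred, with variance $O(n^{-1})$ by \eqref{key}. Therefore
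\begin{equation}\label{centred}
\sqrt N\{\Psi(\vt_0)-b_n(\vt_0)\}=\D_{N,n}+O_p(n^{-1/2}).
\end{equation}
Together with \eqref{info}, this gives $\Psi(\vt_0)=O_p(\sr)$. Put $d_0:=D_n(\wh\vt-\vt_0)$. Taking $\vt=\wh\vt$ in \eqref{lin}, we obtain first $d_0=O_p(\sr)$ and then $d_0=\mci_0^{-1}\Psi(\vt_0)+O_p(\sr^2)$. Since $n^{-1/2}\le\sqrt N\sr^2\le2(N^{-1/2}+\sqrt N/n)$, this proves \eqref{step-exp}.

Finally, $|\psi_{n,i}(\wh\vt)-\psi_{n,i}(\vt_0)|\le|d_0|\sup_{\vt'}|J_{n,i}(\vt')|$. With \eqref{jac}, \eqref{info} and Chebyshev's inequality, we get $\wh\mci=\mci_0+O_p(\sr)$. This completes the proof of Theorem \ref{thm:step}. \qed

\subsubsection{The example}

The assumptions of Section \ref{sec:setup} hold for the model of Proposition \ref{prop:sharp}. Indeed, $Y=\sqrt\tau\,w$ under $\vt_0$, the process $g(Y)=\cos Y$ is a.s.\ non-constant, and $E_{\vt_0}[\Lambda]=-\frac12\vp_f^2\,TE[\tau]$. Here $\xi_j=z_j$. By \eqref{score11}, the first component of $\sqrt n\,b_n(\vt_0)$ is
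\[
\frac12\sum_jE\big[\cos(Y(t_{j-1}))\,(z_j^2/\rho-1)\big].
\]
The term $j=1$ vanishes by symmetry. For $j\ge2$, we have $Y(t_{j-1})=\sqrt{\tau t_{j-1}}\,\bar z$ with $\bar z=(j-1)^{-1/2}\sum_{k<j}z_k$. The variables $\bar z$ and $z_j$ are coordinates of the standard Gaussian vector $(z_k)_{k\le n}$ in orthogonal directions. Rotational invariance gives $E[z_j^2|\tau,\bar z,\rho]=(n\rho-\bar z^2)/(n-1)$. The $j$th expectation is thus
\[
\frac{E\big[\cos(\sqrt{\tau t_{j-1}}\,\bar z)(1-\bar z^2/\rho)\big]}{n-1}
=\frac{E\big[\tau t_{j-1}e^{-\tau t_{j-1}/2}\big]+O(n^{-1/2})}{n-1},
\]
uniformly in $j$, because $E[\cos(y\bar z)(1-\bar z^2)]=y^2e^{-y^2/2}$. Hence the first component of $\sqrt n\,b_n(\vt_0)$ tends to $\mathsf b$. Both claims now follow from \eqref{step-exp}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:p-main}

Put $d_k:=D_n(\vt^{(k)}-\vt_0)$ and $d_*:=\wh\mci^{-1}\{\Psi(\vt_0)-b_n(\vt_0)\}$. By \eqref{centred}, $\sqrt Nd_*=\mci_0^{-1}\D_{N,n}+o_p(1)$. It suffices to show that $d_m-d_*=o_p(N^{-1/2})$.

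The update \eqref{iter} satisfies
\begin{align*}
\wh\mci(d_{k+1}-d_*)&=(\wh\mci-\mci_0)d_k+\{\Psi(\vt^{(k)})-\Psi(\vt_0)+\mci_0d_k\}\\
&\qquad-\{b_n(\vt^{(k)})-b_n(\vt_0)\}-e_k.
\end{align*}
By Theorem \ref{thm:step}, \eqref{lin} and \eqref{lip}, there is $\Xi'=O_p(1)$, not depending on $k$, such that
\begin{equation}\label{contr}
|d_{k+1}-d_*|\le\Xi'\big\{(\sr+|d_k|)|d_k|+|e_k|\big\}.
\end{equation}
For a constant $A\ge1$, consider the event on which $\wh\mci$ is invertible and
\[
\Xi'\le A,\qquad|d_0|\le A\sr,\qquad|d_*|\le AN^{-1/2},\qquad\max_{k<m}|e_k|\le N^{-1/2}.
\]
The lower limit of its probability tends to one as $A\to\infty$. Fix $A$ and let $\gamma:=A(1+4A)\sr$. Eventually $\gamma\le1/3$, and the closed ball of radius $4A\sr$ about $\vt_0$ lies in $\Theta$. We claim that, on the event,
\[
|d_k|\le3AN^{-1/2}+A\sr\gamma^k\le4A\sr,\qquad0\le k\le m.
\]
This is true for $k=0$. If it is true for some $k<m$, then \eqref{contr} gives $|d_{k+1}|\le2AN^{-1/2}+\gamma|d_k|$. The claim for $k+1$ follows, and it shows that the update stays in $\Theta$.

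One more use of \eqref{contr} yields
\[
|d_m-d_*|\le3A\gamma N^{-1/2}+A\sr\gamma^m+A|e_{m-1}|.
\]
If $N\le n$, then $\gamma^m\le\gamma\le2A(1+4A)N^{-1/2}$. If $N>n$, then eventually $\gamma\le n^{-1/4}$, so that $\gamma^m\le n^{-m/4}\le N^{-1/2}$ by the choice of $m$. In both cases the right-hand side is $o_p(N^{-1/2})$. This proves \eqref{eff} for $\wt\vt$, and the Studentized statement follows from $\wh\mci\cip\mci_0$. \qed

\subsection{Proof of Theorem \ref{thm:closed}}\label{sec:p-closed}

The main task is to sharpen \eqref{key} to
\begin{equation}\label{key2}
D_n^{-1}\dot\ell_n(\vt)=D_n^{-1}\p_\vt\ell^\sharp(\vt)+\OO(n^{-1}).
\end{equation}
Put $\check\rho:=\check\tau/\tau$ and $\check g:=-\p_\eta\log\check\tau$. The statistic $\check\tau$ is obtained from $\wh\tau$ on replacing $1/c_{j-1}$ by the average of $1/c$ between $Y(t_{j-1})$ and $Y(t_j)$. Hence $\check\tau/\wh\tau\in[1/C,C]$, both \eqref{omega} and the first line of \eqref{unif} hold for $\check\tau$, and
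\begin{equation}\label{check}
\tau^{-1}\p_\eta^l(\check\tau-\wh\tau)=\OO(n^{-1/2}),\qquad l=0,1,2.
\end{equation}

\subsubsection{Expansion of the weight}

Under the additional assumptions, $\al\in\mcp_2$ and $\kappa\in\mcp_1$. By \eqref{lamperti} and It\^o's formula for $(t-t_{j-1})\al(Y(t))$,
\[
\int_j\big(1-(t-t_{j-1})\kappa\big)dw=\D_jF-h\al_j+\OO(h^2).
\]
We also have $\D_j\al\,\D_jH=h(\kappa q)_{j-1}z_j^2+\OO(h^{3/2})$. Thus \eqref{sum} and \eqref{riemann} give
\[
\sum_j\al_j\D_jH=\int_0^Tq\al\,dw+\int_0^T(\al\beta+\kappa q)\,dt+\OO(n^{-1/2}).
\]
The last terms in the braces of \eqref{s} sum to $\OO(n^{-1/2})$, by \eqref{sum}. Therefore
\begin{equation}\label{s2}
s=\sum_j\Big(\frac{\D_jH\D_jF}h-q_j\Big)+\int_0^T(\dot\al-q\al)\,dw-\int_0^T(\al\beta+\kappa q)\,dt+\OO(n^{-1/2}).
\end{equation}

Now hold the path $Y(\cdot)$ fixed, and consider the following function of $(\eta,x,\vp)$:
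\[
\mathsf E:=\int_{Y(0)}^{Y(T)}\frac{\al(y)}{\sig(y)}\,dy-\frac12\int_0^T(\al^2+\kappa)\,dt.
\]
Its derivative along the line is
\[
\dot{\mathsf E}=\int_{Y(0)}^{Y(T)}\frac{(\dot\al-q\al)(y)}{\sig(y)}\,dy-\int_0^T\Big(\al\dot\al+\frac12q\kappa+\frac12\sig\dot\al'\Big)dt.
\]
For $u\in C^1$, It\^o's formula gives
\[
\int_{Y(0)}^{Y(T)}\frac{u(y)}{\sig(y)}\,dy=\int_0^Tu\,dw+\int_0^T\Big(u\al+\frac12\sig u'\Big)dt.
\]
Taking $u=\dot\al-q\al$ shows that the difference of the two integrals in \eqref{s2} is $\dot{\mathsf E}$. Moreover, $\sum_j(\D_jF)^2/h=n\check\rho$ and $H=-\dot F$, so $\sum_j\D_jH\D_jF/h=-\frac n2\p_\lam\check\rho$. Hence
\begin{equation}\label{s3}
\begin{split}
s_\eta&=\frac n2\check\rho\,\check g-\frac12\sum_jg_j+\p_\eta\mathsf E+\OO(n^{-1/2}),\\
s_*&=\frac n2(\check\rho-1)+\p_x\{\mathsf E+x+\log f(e^x)\}+\OO(n^{-1/2}).
\end{split}
\end{equation}

\subsubsection{Proof of \eqref{key2}}

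Let $M(x)$, $v(x)$ and $\Phi(x;\vt)$ be defined as $M_n(x)$, $v_n(x)$ and $\Phi_n(x;\vt)$, with time integrals in place of the Riemann sums. At $x=\log\tau$, the first two equal $M$ and $v$, by It\^o's formula. Expanding $\al/\sig$ and $\al^2+\kappa$ gives
\[
\mathsf E=\vp\cdot v(x)-\frac12M(x)[\vp^{\otimes2}]-\frac12\log\frac{c_n}{c_0}+\frac{e^x}8\int_0^T\big(2cc''-(c')^2\big)dt.
\]
Thus $\Phi=x+\log f(e^x)+\log\int e^{\mathsf E}\phi(\vp_r;\Sig_r)\,d\vp_r$. At $x=\log\tau$, the last integrand is proportional to the conditional density of $\vp_r$ given $(\tau,Y(\cdot))$.

By \eqref{stein}, the $\eta$-component of $\dot\ell_n$ is $E_\vt[s_\eta-\check g\,s_*|\bY]$. The terms of \eqref{s3} containing $\check\rho$ cancel in this combination, and so
\[
E_\vt[s_\eta-\check g\,s_*\,|\,\tau,Y(\cdot)]=\frac n2\check g-\frac12\sum_jg_j+(\p_\eta\Phi-\check g\,\p_x\Phi)(\log\tau)+\OO(n^{-1/2}).
\]
Replacing $\Phi$ by $\Phi_n$ costs $\OO(n^{-1/2})$, by \eqref{riemann}. Replacing then $\log\tau$ by $\log\check\tau$ costs $\OO(n^{-1/2})$, by the mean value theorem. The resulting main term is exactly $\p_\eta\ell^\sharp$, which is a function of $\bY$. After division by $\sqrt n$, this proves the $\eta$-component of \eqref{key2}.

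Let $\p$ denote the gradient in $(\theta_\tau,\vt_2)$. By \eqref{bayes}, the remaining components of $\dot\ell_n$ are $E_\vt[\p\Phi(\log\tau)|\bY]$. The functions $a^{\otimes2}/S$ and $S(a/S)'$ now belong to $\mcp_2$. By \eqref{riemann} and Taylor's formula,
\[
\p\Phi(\log\tau)=\p\Phi_n(\log\check\tau)-\p_x\p\Phi_n(\log\check\tau)\,\log\check\rho+\OO(n^{-1}).
\]
The first term is $\p\ell^\sharp$, and the coefficient of $\log\check\rho$ is an $\OO(1)$ function of $\bY$. By \eqref{check} and \eqref{s3}, $\log\check\rho=2s_*/n+\OO(n^{-1})$. Hence $E_\vt[\log\check\rho\,|\,\bY]=\OO(n^{-1})$ by \eqref{stein}, which completes the proof of \eqref{key2}.

\subsubsection{The one-step estimator}

We claim that $D_n^{-1}\p_\vt^2\ell^\sharp D_n^{-1}$ satisfies \eqref{jac} with the same $J^\circ$. The second derivatives of $\vt'\mapsto\Phi_n(\log\check\tau(\eta');\vt')$ have $\OO(1)$ suprema. Hence, uniformly in $\vt'$, the mixed blocks involving $\eta$ are $\OO(n^{-1/2})$, and the first diagonal block is
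\[
-\frac12\p_\eta^2\log\check\tau-\frac1{2n}\sum_j(\p_\eta g)_j+\OO(n^{-1}).
\]
Its main term has a bounded Lipschitz constant. By \eqref{check}, it equals $n^{-1}\p_\eta^2\ell_{11}+\OO(n^{-1/2})$ at $\vt'=\vt$. The $(\theta_\tau,\vt_2)$-block vanishes. The other two diagonal blocks have $\OO(1)$ Lipschitz constants, and at $\vt'=\vt$ they are within $\OO(n^{-1/2})$ of those of $J^\circ$, by \eqref{riemann} and \eqref{check}. This proves the claim.

Consequently \eqref{lin} holds for $\Psi^\sharp:=N^{-1}\sum_iD_n^{-1}\p_\vt\ell_i^\sharp$. By \eqref{key2}, $\Psi^\sharp(\vt_0)=N^{-1/2}\D_{N,n}+O_p(n^{-1})$. Since $d_0$ and $\wh\mci-\mci_0$ are $O_p(\sr)$,
\begin{align*}
D_n(\vt^\sharp-\vt_0)&=d_0+\wh\mci^{-1}\big\{\Psi^\sharp(\vt_0)-\mci_0d_0+O_p(\sr^2)\big\}\\
&=N^{-1/2}\mci_0^{-1}\D_{N,n}+O_p(\sr^2).
\end{align*}
Multiplying by $\sqrt N$ finishes the proof. \qed

\end{document}
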